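\documentclass[twocolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Tradeoff between Throughput and Complexity in Randomized Linear Network Coding Is Logarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coding over generations makes the cost per packet of randomized network coding independent of the file size. To come within a fraction $\epsilon$ of the min-cut, however, the known guarantees require a cost polynomial in $1/\epsilon$. We show that the optimal cost is $\Theta(\log(1/\epsilon))$. We construct a rateless binary code in which every node, and not only the source, overlaps neighboring generations by sparse additions of whole packets. The nodes need no feedback and no knowledge of the topology. On every schedule of transmissions and losses with a bounded number of nodes and a bounded load, each receiver whose min-cut is at least $(1+\epsilon)N$ recovers a file of $N$ packets by peeling, with probability tending to one. A node performs $\mathcal{O}(\log(1/\epsilon))$ additions per packet sent or received, and decoding costs no more than the encoding done in the network. Conversely, already with one relay, every code, linear or not, needs $\Omega(\log(1/\epsilon))$ operations per bit.
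\end{abstract}

\section{Introduction}
\subsection{Motivation: The Cost of Approaching the Min-Cut}

In random linear network coding \cite{ho}, every node sends random combinations of the packets it holds. No node has to know the topology or the losses, and yet each receiver collects information at the rate of its min-cut \cite{lun,dana,mhl}. The drawback is computation. For a file of $N$ packets, one coded packet takes on the order of $N$ packet operations to form, and the receiver must solve a dense linear system.

The usual remedy is to combine only packets of the same \emph{generation} \cite{chou}. The cost per packet is then proportional to the generation size. Throughput is lost because some generations get more packets than they need and others get fewer. Li, Soljanin and Spasojevi\'c \cite{lss} quantified this loss on a single link and showed that overlaps between generations recover part of it. Behind their work lies a general question: how many operations per packet does it take to come within a fraction $\epsilon$ of the min-cut?

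On a single erasure link, $\mathcal{O}(\log(1/\epsilon))$ operations suffice \cite{lmss,raptor}, and even $\mathcal{O}(1)$ \cite{psu}. These codes rely on sparse equations, and coding vectors do not stay sparse when relays recombine packets. For unknown networks and schedules, the available answers have been polynomial in $1/\epsilon$.

We show that the answer is logarithmic. Our receiver never computes global coding vectors. It keeps the packets formed inside the network as unknowns, so its equations remain sparse. Overlaps between generations, created at every node, allow these equations to be solved one unknown at a time.

\subsection{Related Work}

Maymounkov, Harvey and Lun \cite{mhl} introduced the model of arbitrary schedules used here and analyzed randomly scheduled generations in it. Heidarzadeh and Banihashemi \cite{hb1,hb2} sharpened the analysis. On a line of $\ell$ links with a worst-case schedule, their guarantee uses a generation size, and hence a cost per packet, of order $(\ell/\epsilon)^3$ times a logarithm. We know of no earlier code for arbitrary schedules whose proved cost is subpolynomial in $1/\epsilon$.

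Overlapping generations \cite{silva,hb1,lss,tang} and batched sparse codes \cite{bats} improve the outer code at the source. Their relays still recode inside one generation or batch, at a cost proportional to its size, and the min-cut is approached by letting that size grow. Fountain-based schemes for line networks are compared in \cite{pakzad}. Cheung, Lau and Leung \cite{cll} used superconcentrators to speed up the encoding of random network codes on a given graph. Salmond et al.\ \cite{salmond} proposed decoding by message passing on the factor graph of the whole network, which is exact when that graph has no cycles.

We borrow several ideas. Our overlaps are a form of spatial coupling \cite{fz}, and Theorem~\ref{thm:count} is a version of threshold saturation \cite{kru,yedla}. We prove it by matching equations to unknowns, in the spirit of Aldous's treatment of the assignment problem \cite{aldous}. The passage to a random tree is that of density evolution \cite{ru}. The dyadic organization of a relay's memory is familiar from on-line multiplication \cite{fs}, and the precode is a cascade as in \cite{lmss}. The lower bound uses the information transfer method of P\u{a}tra\c{s}cu and Demaine \cite{pd}.

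\subsection{Organization and Main Contribution}

Section~\ref{sec:model} describes the network model and the code, and bounds the packet overhead and the computational cost. The code is scalar and binary, so it works for packets of any length.

Section~\ref{sec:collect} reduces its performance to a question about a random tree. Section~\ref{sec:count} shows that when peeling stalls on this tree, the remaining equations barely outnumber the remaining unknowns, if they do so at all (Theorem~\ref{thm:count}).

Section~\ref{sec:throughput} contains the main result (Theorem~\ref{thm:main}). With $\ell$ nodes, each handling at most $\Lambda N$ packets, every receiver with min-cut at least $(1+\epsilon)N$ decodes. A node spends $\mathcal{O}(\log(\ell\Lambda/\epsilon))$ additions per packet. On worst-case line networks this replaces the cost $(\ell/\epsilon)^3$ by $\log(\ell/\epsilon)$ at the relays and by $\ell\log(\ell/\epsilon)$ at the receiver.

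Section~\ref{sec:lower} proves that the logarithm is necessary for all codes (Theorem~\ref{thm:lower}). Thus the bounded complexity that is possible on one erasure link is impossible for a relay facing arbitrary schedules.

\section{Coding Over Coupled Generations: The General Model}\label{sec:model}

\subsection{Schedules and Throughput}

The network has $\ell\ge2$ nodes. The source $s$ holds a file of $N$ packets of $d\ge1$ bits each. A \emph{schedule} is a finite sequence of \emph{events}. An event is either a transmission by a node, or the reception by a node of an earlier transmission of another node. A transmission may be received by any number of nodes, at most once by each. This covers losses, delays, reordering, broadcast, cycles and changing topologies.

The schedule is arbitrary, but does not depend on the file or on the random choices of the code. Each node has at most $\Lambda N$ events, where $\Lambda\ge1$ is the \emph{load}. A node sees only its own events and the parameters $N,\ell,\Lambda,\epsilon$.

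A \emph{route} to a receiver $r\ne s$ is a sequence of transmissions with three properties. The first is made by $s$, each later one is made by a node that has already received the preceding one, and the last is received by $r$. Routes are \emph{disjoint} if they share no transmission. The \emph{min-cut} $C_r$ is the largest number of disjoint routes. By Menger's theorem it is also the smallest number of transmissions meeting every route, so no code delivers more than $C_r$ packets to $r$.

\subsection{Forming Generations}

Fix $0<\epsilon\le1$. Let $Q=2^m$ be the least power of two with $Q\ge16\ell\Lambda/\epsilon$, and put
\begin{align*}
&\gamma=\epsilon/30,\qquad \eta=\gamma^2/500,\qquad \delta=\epsilon\eta/(10\ell\Lambda),\\
&J=\lceil\log_2(1/\delta)\rceil,\qquad \kappa=\lceil2\ln(2/\delta)\rceil,\\
&D=\ell Q(J+3),\qquad \Delta=\lceil 8\Lambda D(10\kappa DQ)^2/\delta\rceil,\\
&L=\lceil10(D+1)\Delta/\epsilon\rceil,\qquad n=L+(D+1)\Delta.
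\end{align*}
There will be $n$ generations, and $\Delta$ is the width of the overlap. Only $m$, $J$ and $\kappa$ affect the cost per packet, and all three are $\mathcal{O}(\log(\ell\Lambda/\epsilon))$.

Three more parameters grow with $N$. Let $g=\lceil(1+3\gamma)N/L\rceil$, let $M$ be the least multiple of $n$ with $QM\ge\Lambda N$, and let $\tau=\lceil\epsilon N/(8\ell^2Q^2)\rceil$. Throughout, $N$ is large. Then $QM/N\to\Lambda$, and
\begin{equation}\label{eq:par}
N\le ng\le(1+\epsilon/4)N,\qquad \ell M\le\epsilon N/8.
\end{equation}

\begin{claim}\label{cl:pre}
There is a binary linear precode from $N$ packets to $Lg$ packets with the following property. If a uniformly random set of a given size at most $\eta Lg$ is erased, the file is recovered with probability $1-o(1)$. Encoding and decoding take $\mathcal{O}(N)$ packet additions, with an absolute constant.
\end{claim}
\begin{IEEEproof}
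See Appendix~\ref{app:pre}.
\end{IEEEproof}

The source precodes the file and permutes the result uniformly at random. It divides these $Lg$ \emph{source packets} into generations $1,\dots,L$ of size $g$.

A \emph{buffer} is an array of \emph{slots}, each holding one packet, initially zero. Its slots are divided equally among generations $1,\dots,n$. To \emph{push} a packet of generation $i$ into a buffer with multiplicity $k$, we repeat the following $k$ times independently. We choose $w$ uniformly from $\{0,\dots,\Delta-1\}$ and add the packet to a uniformly random slot of generation $i+w$. If $i+w>n$, nothing is added. To push a buffer is to push all its slots.

\subsection{Encoding}

All nodes follow the same rule. A node divides its own events into \emph{epochs} $0,1,\dots,Q-1$ of $M$ consecutive events. At the end of an epoch, it groups the packets received in that epoch by their sender and the sender's epoch. It \emph{retains} the groups with at least $\tau$ packets and discards the others. An unfinished last epoch is treated in the same way. The source counts the source packets as retained in epoch $0$.

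The \emph{dyadic intervals} of epochs are the sets $\{i2^j,\dots,(i+1)2^j-1\}\subseteq\{0,\dots,Q-1\}$. They form a binary tree in which the children of an interval are its two halves. Just before the first event of epoch $e$, the node does the following.
\begin{enumerate}
\item For each dyadic interval $I$ that begins with $e$, longest first, it fills a buffer $B_I$ of $8M|I|$ slots. It pushes into $B_I$ the buffer of the parent of $I$, if there is one. If $I$ is the second half of its parent, it also pushes all packets retained in the first half. The multiplicity is $6$.
\item With $B^0=B_{\{e\}}$, it fills buffers $B^1,\dots,B^J$ of $8M$ slots each, pushing $B^{j-1}$ into $B^j$ with multiplicity $6$.
\item It pushes $B^J$ with multiplicity $\kappa$ into an \emph{output buffer} of $M$ slots, and puts these slots in uniformly random order.
\end{enumerate}
If the $t$th event of the epoch is a transmission, the node sends the $t$th slot in this order. Generations are therefore scheduled at random. A received packet keeps the generation of the slot it came from.

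Step 1 carries each retained packet to all later epochs. Steps 2 and 3 make sure that even a small set of packets influences nearly all transmissions of an epoch. The network has at most $D$ buffers, and each is filled after all the buffers that feed it.

\subsection{Decoding}

The vertices of the \emph{coding graph} are the source packets and the slots of all filled buffers. Each addition of a packet to a slot gives one directed edge. Every slot $v$ has a \emph{check} $\chi_v$, the equation stating that $v$ is the sum of its in-neighbors. The slots retained by $r$ are \emph{observed}.

The receiver starts from the observed slots and \emph{peels}: as long as some check has exactly one unknown term, it solves that check. It then decodes the precode, treating the unknown source packets as erasures.

Only the observed slots and their ancestors matter. Indeed, the check of any other slot $v$ can solve nothing but $v$. To solve another vertex it would need $v$ to have been solved by the check of an out-neighbor, and that would be an earlier violation of the same statement. We may therefore analyze peeling on the whole graph, although $r$ uses only the ancestors.

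\subsection{Packet Overhead}

The \emph{history} of an output buffer describes that buffer and all buffers from which a chain of pushes leads to it. It lists their incoming edges, their random orders and, if the source packets are among the ancestors, the permutation used by the source. It takes $\mathcal{O}(N\log N)$ bits.

The sender encodes the history into $M$ fragments with a Reed--Solomon code, so that any $\tau$ fragments determine it. A header holds the name of the sender, the event number and the corresponding fragment. A node thus learns the history of every group it retains, and can compile its own histories. In particular, $r$ knows all ancestors of the observed slots.

Headers have $\mathcal{O}(\log N)$ bits, where the constant is polynomial in $\ell\Lambda/\epsilon$. They depend neither on the file nor on $d$. No shared randomness is needed.

\subsection{Computational Complexity}\label{sub:cost}

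As in \cite{hb1}, we count packet operations, which here are all additions over $GF(2)$. The work on headers and graphs is independent of $d$, and is nearly linear in $N$ for fixed $\ell,\Lambda,\epsilon$.

Buffers filled in epoch $0$ contain only zeros and can be left out by everyone. Consider a node with $t$ events. On each level of the dyadic tree its other buffers have at most $8t$ slots in total, and each slot is pushed into at most two buffers. Each retained packet is pushed into at most $m$ buffers. Steps 2 and 3 cost $48MJ+8M\kappa$ additions in each epoch after epoch $0$.

The node therefore performs $\mathcal{O}(t\log(\ell\Lambda/\epsilon))$ additions, and the source performs $\mathcal{O}(N\log(\ell\Lambda/\epsilon))$ more. Peeling solves each check at most once, so it uses no more additions than all the encoders together.

\section{Collecting Coded Packets and Decoding}\label{sec:collect}

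We first check that epochs and discarded packets cost little throughput. Call a route \emph{proper} if:
\begin{enumerate}
\item its first transmission is not made in epoch $0$;
\item each later transmission is made by a node that retained the preceding one in a strictly earlier epoch;
\item its last transmission is retained by $r$.
\end{enumerate}

\begin{claim}\label{cl:routes}
There are at least $C_r-\epsilon N/4$ disjoint proper routes.
\end{claim}
\begin{IEEEproof}
See Appendix~\ref{app:collect}.
\end{IEEEproof}

Next we divide the vertices of the coding graph into \emph{classes}. The source packets form one class $A_0$, and so does each buffer that is not an output buffer. The slots of an output buffer are classified by the set of pairs (node, epoch) in which they are retained. The class of a vertex determines whether it is observed and into which buffers it is pushed. We write $A\to B$ if class $A$ is pushed into buffer $B$, and $k_B$ for the multiplicity used in $B$.

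The class sizes depend only on the schedule. We give $A_0$ the nominal size $ng$, as if it occupied all $n$ generations.

The number of possible classes is bounded independently of $N$. Any sequence of schedules with $N\to\infty$ therefore has a subsequence along which $s$, $r$, the filled buffers and the nonempty classes are fixed, and all class sizes divided by $N$ converge. Fix such a subsequence. In the rest of this section and in Section~\ref{sec:count}, $|A|$, $|B|$ and $M$ denote these normalized limits. Thus $M=\Lambda/Q$ and $1\le|A_0|\le1+\epsilon/4$.

Let $\mathcal T$ be the following random tree, grown from a root of a given class. Every vertex has a class and an integer \emph{position}, which plays the role of its generation. A vertex of class $A$ at position $i$ has these edges.
\begin{itemize}
\item For each buffer $B$ with $A\to B$, it has $k_B$ out-edges. Each leads to position $i+w$, and to class $A'\subseteq B$ with probability $|A'|/|B|$.
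\item If it lies in buffer $B$, then for each $A'\to B$ it has a Poisson number of in-edges from class $A'$, with mean $k_B|A'|/|B|$. Each comes from position $i-w$.
\end{itemize}
Each edge has its own uniform $w\in\{0,\dots,\Delta-1\}$, and all choices are independent. If a vertex was reached along one of its out-edges, that edge counts among the $k_B$. If it was reached along an in-edge, that edge is in addition to the Poisson ones. Checks and observed vertices are defined as before.

Suppose that a decoder on $\mathcal T$ is given the observed vertices and all vertices at positions at most $b$. We track the values of $b$ for which it succeeds. Let $p(v)$ be $-\infty$ if $v$ is observed, and the position of $v$ otherwise. For a check $\chi$ containing $v$, put $\theta_0(v\to\chi)=p(v)$ and
\begin{align}
\theta_t(\chi\to v)&=\max_{v'\ne v}\theta_t(v'\to\chi),\label{eq:max}\\
\theta_{t+1}(v\to\chi)&=\min\Bigl\{p(v),\ \min_{\chi'\ne\chi}\theta_t(\chi'\to v)\Bigr\}.\label{eq:min}
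\end{align}
Here $v'$ ranges over the vertices of $\chi$, $\chi'$ ranges over the checks containing $v$, and an empty maximum is $-\infty$. By induction, if $\theta_t(\chi\to v)\le b$, then $v$ is known after $t+1$ parallel rounds of peeling.

These values are nonincreasing in $t$. Their limits $\theta\in\mathbb Z\cup\{-\infty\}$ satisfy the same equations, because all degrees are finite. Let
\[
\theta(v)=\min\Bigl\{p(v),\ \min_\chi\theta(\chi\to v)\Bigr\},
\]
and call $v$ \emph{stuck} if $\theta(v)>-\infty$. This property is unchanged when all positions are translated. Let $x$ be the probability that a root of class $A_0$ is stuck.

\begin{claim}\label{cl:local}
For every $\xi>0$, with probability tending to one along the subsequence, peeling leaves at most a fraction $x+\xi$ of the source packets unknown.
\end{claim}
\begin{IEEEproof}
See Appendix~\ref{app:collect}.
\end{IEEEproof}

\section{Counting Equations and Unknowns}\label{sec:count}

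Call a check $\chi$ \emph{active} if at least two of the values $\theta(v\to\chi)$ are finite. For every check $\chi$ containing $v$ we have $\theta(v)=\min\{\theta(v\to\chi),\theta(\chi\to v)\}$. So every check containing a stuck vertex is active.

Call a slot $v$ \emph{cut} if $\chi_v$ is active but $v$ is not stuck. For a root of class $A$, put
\[
u(A)=|A|\Pr[\text{stuck}],\qquad z(A)=|A|\Pr[\text{cut}].
\]
For a buffer $B$, define $u(B)$ and $z(B)$ by summing over its classes. Then $u(B)+z(B)$ is the mass of the active checks of $B$.

The following theorem is the step that needs the overlap between generations.

\begin{theorem}\label{thm:count}
With the sum taken over all buffers,
\begin{equation}\label{eq:count}
\sum_B z(B)\le u(A_0)+\delta.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:count}.
\end{IEEEproof}

We also need to know that stuck packets spread through the buffers. Let $U_B=\sum_{A\to B}u(A)$.

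\begin{claim}\label{cl:expand}
If $B$ is not an output buffer, then
\begin{equation}\label{eq:expand}
u(B)+z(B)\ge\min\{2U_B,\ |B|/4\}.
\end{equation}
If $B$ is an output buffer and $U_B\ge M$, then a slot of any class in $B$ is stuck or cut with probability at least $1-\delta$.
\end{claim}
\begin{IEEEproof}
See Appendix~\ref{app:count}.
\end{IEEEproof}

\section{Throughput Over Arbitrary Schedules}\label{sec:throughput}

\begin{theorem}\label{thm:main}
Fix $\ell\ge2$, $\Lambda\ge1$ and $0<\epsilon\le1$. With the code of Section~\ref{sec:model}, every receiver $r$ with $C_r\ge(1+\epsilon)N$ recovers the file with probability tending to one as $N\to\infty$. The convergence is uniform over all schedules of load $\Lambda$ and all packet lengths $d$.

A node with $t$ events performs $\mathcal{O}(t\log(\ell\Lambda/\epsilon))$ packet additions for encoding, with $t+N$ in place of $t$ at the source. If the schedule has $S$ events in all, decoding takes $\mathcal{O}((N+S)\log(\ell\Lambda/\epsilon))$ packet additions. The implied constants are absolute.
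\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

The idea of the proof is as follows. A route starts at a source packet, which is stuck with probability $x$, and ends at an observed packet, which is never stuck. Claim~\ref{cl:expand} shows that each route is then responsible for a mass of about $x$ of cut slots. There are more routes than source packets, so this contradicts Theorem~\ref{thm:count} unless $x$ is small.

The code does not depend on the receivers, and a prefix of a schedule is a schedule. It is therefore rateless within the load limit: each receiver can decode when its own min-cut reaches $(1+\epsilon)N$.

Random losses are a special case. In a \emph{memoryless erasure network}, each node transmits at most once per time step, and the pattern of transmissions and receptions is independent and identically distributed over the steps. Let $c_r$ be the min-cut capacity from $s$ to $r$ in packets per step. Random linear coding achieves every rate below $c_r$ \cite{lun}.

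\begin{corollary}
Fix $0<c\le1$. In a memoryless erasure network, every receiver with $c_r\ge c$ decodes after $\lceil(1+2\epsilon)N/c_r\rceil$ steps, with probability tending to one. The cost is $\mathcal{O}(\log(\ell/(c\epsilon)))$ additions per event, and the nodes need to know only $N,\ell,c,\epsilon$.
\end{corollary}
\begin{IEEEproof}
No linear code delivers rank greater than $C_r$. Hence the result of \cite{lun} implies that $C_r\ge(1+\epsilon)N$ at this time, with probability tending to one. Condition on the schedule and apply Theorem~\ref{thm:main} with $\Lambda=4\ell/c$.
\end{IEEEproof}

\begin{remark}
Theorem~\ref{thm:main} is asymptotic. The constants are large, and the proof gives no explicit bound on the file size needed. Relays store $\mathcal{O}(\Lambda N)$ packets, apart from the buffers of step 2. The decoding cost grows with the total traffic in the network, and not only with the traffic at the receiver.
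\end{remark}

\section{Complexity of an Arbitrary Code}\label{sec:lower}

Consider a source, one relay and a receiver. There are $T$ rounds. In each round the source transmits once, the relay receives this packet, and the relay then transmits twice. The schedules differ only in which transmissions of the relay reach the receiver.

The code may use a random string $\omega$ known to all three nodes. The source and the receiver may compute arbitrary functions. The receiver is told the schedule, so headers that do not depend on the file are free. For each $\omega$, the relay is a circuit of arbitrary two-input Boolean gates. Each gate is evaluated in a specified round, from bits received or computed by then. Storage and copying are free. The model includes every binary linear code, with $d$ gates per packet addition.

\begin{theorem}\label{thm:lower}
Let the file consist of $N\ge(1-\epsilon)T$ independent uniform packets of $d$ bits. Suppose that the receiver recovers it with probability at least $1/2$ on each of these schedules with $C_r=T$. Then the expected number of gates at the relay is at least
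\[
\frac{Td}{48}\bigl(\log_2\min\{T,1/\epsilon\}-53\bigr).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:lower}.
\end{IEEEproof}

For $T=\lceil(1+\epsilon)N\rceil$ and large $N$, these schedules have three nodes and load $7$, and $N\ge(1-2\epsilon)T$. Theorems~\ref{thm:main} and~\ref{thm:lower} thus give the following.

\begin{corollary}
Fix $\ell\ge3$ and $\Lambda\ge7$. Among codes that decode with probability tending to one whenever $C_r\ge(1+\epsilon)N$, the least worst-case number of encoding operations per file bit at a node is $\Theta(\log(1/\epsilon))$, as $N\to\infty$ and then $\epsilon\to0$.
\end{corollary}

The lower bound uses bursts of losses on many time scales. It does not apply to memoryless networks, where we leave open whether a bounded number of packet additions suffices. We also leave open whether the decoding cost can be made independent of the size of the network.

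\appendices

\section{Proof of Claim~\ref{cl:pre}}\label{app:pre}

Let level $0$ be the file, with $m_0=N$ packets. Form further levels of sizes $m_1=\lceil\gamma N\rceil$ and $m_{j+1}=\lceil m_j/2\rceil$, stopping at the first size that is at most $\sqrt N$. Each packet of level $j$ is added to four packets of level $j+1$. Repeat the last level $\lceil N^{1/4}\rceil$ times. The total length is at most $(1+3\gamma)N$, and we pad it with zeros to $Lg$.

Let $a=m_j$ and $a'=m_{j+1}\ge\gamma a$, and choose the four targets independently and uniformly. Call a set of $i$ packets bad if no target is hit exactly once by its $4i$ edges. These edges then have at most $2i$ targets. For $1\le i\le a'^2/(400a)$, the expected number of bad sets is at most
\[
\binom ai\binom{a'}{2i}\Bigl(\frac{2i}{a'}\Bigr)^{4i}\le\Bigl(\frac{4e^3ai}{a'^2}\Bigr)^i\le4^{-i}.
\]
The sum over $i$ is less than one, so we can fix a choice with no bad set of these sizes. Once level $j+1$ is known, peeling then recovers any $\gamma^2m_j/400$ erasures in level $j$.

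There are $\mathcal{O}(\log N)$ levels, each of size at least $\sqrt N/2$. By Hoeffding's inequality for sampling without replacement, with probability $1-o(1)$ no level loses more than a fraction $\gamma^2/400>\eta$. Also, with probability $1-o(1)$, every packet of the last level has a surviving copy. The levels can then be decoded from last to first. There are $\mathcal{O}(N)$ edges in all.

\section{Proofs of Claims~\ref{cl:routes} and~\ref{cl:local}}\label{app:collect}

\subsection*{Proof of Claim~\ref{cl:routes}}
By Menger's theorem, there is a set $W$ of transmissions that meets every proper route and whose size is the largest number of disjoint proper routes. Call a transmission \emph{free} if it ends a sequence that avoids $W$ and satisfies conditions 1 and 2 for a proper route. The receiver retains no free transmission.

Put $e_s=0$. For any other node $\nu$, let $e_\nu$ be the first epoch, if any, in which $\nu$ retains a free transmission. Enlarge $W$ by the transmissions of each $\nu$ in epoch $e_\nu$, and by all transmissions that some node receives and discards. By (\ref{eq:par}), this adds at most
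\[
\ell M+(\ell Q)^2(\tau-1)\le\epsilon N/4
\]
transmissions.

Suppose that a route avoids the enlarged set. Its first transmission is free. If one of its transmissions is free, then the next node $\nu$ retains it in an epoch no earlier than $e_\nu$. The next transmission is not made in epoch $e_\nu$, so it is made later and is free as well. Hence $r$ retains a free transmission, a contradiction. The enlarged set thus meets every route, and $|W|+\epsilon N/4\ge C_r$.

\subsection*{Proof of Claim~\ref{cl:local}}
Root $\mathcal T$ at a vertex of class $A_0$ and position $i\in\{1,\dots,L\}$. Delete the vertices at positions outside $\{1,\dots,n\}$ and the source vertices at positions above $L$. Let $\mathcal T_i$ be the component of the root.

Any neighborhood of fixed radius of a random source packet of generation $i$ converges in law to that of $\mathcal T_i$. To see this, explore it breadth first. Each generation of each buffer has $\Theta(N)$ slots. Since the output buffers are ordered at random, with probability $1-o(1)$ every class is divided equally among its generations up to $o(N)$. The numbers of in-edges are binomial and converge to the stated Poisson laws. The number of explored vertices is bounded in probability, so a vertex is met twice with probability $o(1)$.

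For the same reason, the neighborhoods of two random source packets are asymptotically independent. By Chebyshev's inequality, for fixed $t$ the fraction of generation $i$ that is known after $t$ rounds converges in probability to the corresponding probability on $\mathcal T_i$.

We now compare $\mathcal T_i$ with $\mathcal T$. Let $h(B)\le D$ be the length of the longest chain of pushes ending in $B$. Call a slot of $B$ in $\mathcal T_i$ \emph{void} if its position exceeds $L+h(B)\Delta$. All in-neighbors of a void slot are void. Hence all void slots are solved, with value zero, in the first $D+1$ rounds.

A vertex of $\mathcal T_i$ that is not void has position between $1$ and $L+D\Delta$. All checks containing it in $\mathcal T$ therefore belong to slots at positions between $1$ and $n$, and are present in $\mathcal T_i$. Deleted vertices simply do not occur in these checks. By induction on $t$, a vertex of $\mathcal T_i$ that is known after $t$ rounds on $\mathcal T$ with $b=0$ is known after $t+D+1$ rounds on $\mathcal T_i$.

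If the root is not stuck, it is known after finitely many rounds on $\mathcal T$ with $b=0$. So there is a $t$ such that, for each of the $L$ values of $i$, the root of $\mathcal T_i$ is unknown after $t$ rounds with probability at most $x+\xi/2$. The claim follows.

\section{Proofs of Theorem~\ref{thm:count} and Claim~\ref{cl:expand}}\label{app:count}

Both proofs count edges from their two ends. An edge from class $A$ to buffer $B$ splits $\mathcal T$ into two parts. Their joint law, up to translation, is the same whether the edge is sampled at a root of class $A$ or at a root in $B$. This follows from the construction, since a Poisson family seen from one of its points is that point together with an independent copy of the family.

Weight each root by the size of its class. The total mass of these edges is then $k_B|A|$ from either end. So the mass of the edges with any translation-invariant property is also the same from either end.

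\subsection*{Proof of Theorem~\ref{thm:count}}
Call a check \emph{tied} if two of its incoming values are finite and equal. Let $\chi$ be active and not tied, and let it \emph{select} the vertex $v$ with the largest value $\theta(v\to\chi)$. By (\ref{eq:max}),
\[
-\infty<\theta(\chi\to v)<\theta(v\to\chi).
\]
By (\ref{eq:min}), $\theta(\chi\to v)$ is then strictly smaller than $p(v)$ and than $\theta(\chi'\to v)$ for every other check $\chi'$ containing $v$. Hence $v$ is stuck, and no other check selects $v$. Counting selections from both ends gives
\begin{align*}
\sum_B\bigl(u(B)+z(B)\bigr)\le{}&u(A_0)+\sum_Bu(B)\\
&+\sum_B|B|\Pr[\text{a check of $B$ is tied}].
\end{align*}

It remains to bound the last sum by $\delta$. Of any two vertices of $\chi_v$, at least one is an in-neighbor $v'$ of $v$. Its position is that of $v$ minus a uniform $w$. The value $\theta(v'\to\chi_v)$, measured relative to the position of $v'$, is independent of $w$, and so is the value sent by the other vertex. The two values are therefore finite and equal with probability at most $1/\Delta$.

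We have $\Lambda/Q\le|B|\le8\Lambda$ and $k_B\le\kappa$, and all classes together have size at most $8\Lambda D+2\le10\Lambda D$. So the in-degree of a slot is Poisson with mean $\lambda\le10\kappa DQ$. The expected number of pairs of vertices in its check is $\lambda+\lambda^2/2\le(10\kappa DQ)^2$. The last sum is thus at most $8\Lambda D(10\kappa DQ)^2/\Delta\le\delta$.

\subsection*{Proof of Claim~\ref{cl:expand}}
For a root $v$ in $B$, let $Z$ be the number of in-neighbors that send a finite value to $\chi_v$. It is Poisson with some mean $\mu$, and is independent of the class of $v$. The check is active whenever $Z\ge2$.

Every out-edge of a stuck vertex carries a finite value to an active check. Counting these edges from both ends, we get
\begin{equation}\label{eq:edges}
k_BU_B\le|B|\,E[Z;\ \chi_v\text{ active}]\le|B|\mu.
\end{equation}
For the Poisson law,
\[
E[Z;Z\ge2]=\mu\Pr[Z\ge2]+2\Pr[Z=2].
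\]
Hence $E[Z;\ \chi_v\text{ active}]\le(\mu+2)\Pr[\chi_v\text{ active}]$.

Let $k_B=6$. If $\mu\le1$, then (\ref{eq:edges}) gives $6U_B\le3(u(B)+z(B))$. If $\mu>1$, then $\Pr[Z\ge2]\ge1-2/e>1/4$. This proves (\ref{eq:expand}).

For an output buffer with $U_B\ge M=|B|$, (\ref{eq:edges}) gives $\mu\ge\kappa$. Then $\Pr[Z\le1]\le(1+\kappa)e^{-\kappa}\le2e^{-\kappa/2}\le\delta$.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

The costs were bounded in Section~\ref{sub:cost}. Success does not depend on $d$. If the first statement is false, there is a sequence of schedules with $N\to\infty$ and $C_r\ge(1+\epsilon)N$ along which the failure probability is bounded away from zero. Pass to a subsequence as in Section~\ref{sec:collect}.

We will show that $x\le\eta/2$. By Claim~\ref{cl:local}, at most $\eta Lg$ source packets then remain unknown, with probability tending to one. The source's permutation is independent of the coding graph, so Claim~\ref{cl:pre} applies and gives a contradiction.

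By Claim~\ref{cl:routes}, we can fix $\lceil(1+3\epsilon/4)N\rceil$ disjoint proper routes. Each visits at most $D$ output buffers. Passing to a further subsequence, we may assume that the number of routes through each sequence of classes, divided by $N$, converges. All sums over routes below are normalized in this way, so the routes have total mass $R=1+3\epsilon/4\le2$. The probability that a transmission is stuck or cut means that probability for a root of its class.

\subsection*{Step 1: Hot and Cold Epochs}
Consider an epoch of some node, with buffers $B^0,\dots,B^J$. Call the epoch and its transmissions \emph{hot} if $u(B^J)\ge M$, and \emph{cold} otherwise. By Claim~\ref{cl:expand}, a hot transmission is stuck or cut with probability at least $1-\delta$.

Write $u_j=u(B^j)$ and $\zeta_j=z(B^1)+\dots+z(B^j)$. We claim that in a cold epoch
\begin{equation}\label{eq:cold}
\min\{u_0,M\}\le\zeta_J+\delta M.
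\end{equation}
Otherwise $\zeta_J<M$ and $u_0-\zeta_J>\delta M$. By (\ref{eq:expand}),
\[
u_{j+1}\ge\min\{2u_j,2M\}-z(B^{j+1}).
\]
Since $z(B^{j+1})<M$, induction gives $u_j\ge\min\{2^j(u_0-\zeta_j),M\}$. As $2^J\delta\ge1$, we get $u_J\ge M$, a contradiction.

\subsection*{Step 2: Charging the Routes}
We give each route $\rho$ two numbers $y_\rho,z_\rho\in[0,1]$ and, in two of the three cases, an \emph{entry} and an \emph{exit}.
\begin{itemize}
\item Suppose that $\rho$ has no hot transmission. Its entry is the class $A_0$ and its exit is its first transmission. Put $y_\rho=x$ and $z_\rho=0$.
\item Suppose that its last hot transmission $\sigma$ is not the end of $\rho$. Its entry is $\sigma$ and its exit is the next transmission. Put $y_\rho=\Pr[\sigma\text{ stuck}]$ and $z_\rho=\Pr[\sigma\text{ cut}]$.
\item Suppose that $\rho$ ends in a hot transmission $\sigma$. Then $\sigma$ is observed and cannot be stuck. Put $y_\rho=0$ and $z_\rho=\Pr[\sigma\text{ cut}]$.
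\end{itemize}
In every case $y_\rho+z_\rho\ge x-\delta$, so
\begin{equation}\label{eq:charge}
R(x-\delta)\le\sum_\rho y_\rho+\sum_\rho z_\rho.
\end{equation}
Since the routes are disjoint,
\begin{equation}\label{eq:out}
\sum_\rho z_\rho\le\sum_{B\text{ output}}z(B).
\end{equation}
Every exit is cold, and is made by a node that retained the entry in an earlier epoch.

\subsection*{Step 3: Passing Through the Dyadic Tree}
Fix a node and consider the routes whose exit it makes. For such a route there is a unique dyadic interval $I_\rho$ that contains the epoch of the exit and whose left sibling contains the epoch in which the entry is retained. The entry is pushed into $B_{I_\rho}$.

For a dyadic interval $I$, let $G_I$ be the sum of $y_\rho$ over the routes with $I_\rho=I$. Let $F_I$ be the sum over the routes with $I\subseteq I_\rho$ and with exit in $I$. Exits are distinct transmissions, so $F_I\le M|I|$. If $P$ has children $I$ and $I'$, then
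\begin{equation}\label{eq:split}
F_P=(F_I-G_I)+(F_{I'}-G_{I'}),
\end{equation}
and both terms are nonnegative.

Entries in a class $A\ne A_0$ are distinct transmissions, and contribute at most $u(A)$ to $G_I$. The entry $A_0$ contributes at most $Rx\le2u(A_0)$. Hence, if $B_I$ is filled and $P$ is the parent of $I$, then $2U_{B_I}\ge u(B_P)+G_I$. Since $|B_I|/4\ge F_I$, (\ref{eq:expand}) gives
\[
u(B_I)+z(B_I)\ge\min\{u(B_P)+G_I,\ F_I\}.
\]
Put $H_I=(F_I-u(B_I))^+$, where $a^+=\max\{a,0\}$. Then
\[
H_I\le z(B_I)+\bigl(F_I-G_I-u(B_P)\bigr)^+.
\]
This also holds when $B_I$ is never filled, with $u(B_I)=z(B_I)=0$, because then $F_I=0$.

For $a,a',u\ge0$ we have $(a-u)^++(a'-u)^+\le(a+a'-u)^+$. Together with (\ref{eq:split}), this gives
\[
H_I+H_{I'}\le z(B_I)+z(B_{I'})+H_P.
\]
At the root of the dyadic tree $F=H=0$. Summing down the tree, we obtain
\begin{equation}\label{eq:tree}
\sum_eH_{\{e\}}\le\sum_Iz(B_I).
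\end{equation}

If $F_{\{e\}}>0$, then epoch $e$ is cold. Using $F_{\{e\}}\le M$ and (\ref{eq:cold}) for that epoch,
\[
F_{\{e\}}\le H_{\{e\}}+\min\{u_0,M\}\le H_{\{e\}}+\zeta_J+\delta M.
\]
Each route with an exit is counted in exactly one $F_{\{e\}}$. We sum over the epochs and the nodes, and use (\ref{eq:tree}) and $QM=\Lambda$:
\begin{equation}\label{eq:in}
\sum_\rho y_\rho\le\sum_{B\text{ not output}}z(B)+\ell\Lambda\delta.
\end{equation}

\subsection*{Step 4: Conclusion}
Combining (\ref{eq:charge}), (\ref{eq:out}), (\ref{eq:in}) and Theorem~\ref{thm:count},
\[
Rx\le|A_0|x+(R+\ell\Lambda+1)\delta.
\]
We have $R-|A_0|\ge\epsilon/2$ and $R+\ell\Lambda+1\le\frac52\ell\Lambda$. Therefore $x\le5\ell\Lambda\delta/\epsilon=\eta/2$, as required.

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

The source and the relay behave in the same way on all the schedules considered. Call each use of a bit by the relay, as a gate input or as a transmitted bit, a \emph{wire}. It runs from the round in which the bit was received or computed to the round in which it is used. A circuit with $\Gamma$ gates has at most $2\Gamma+2Td$ wires.

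Put $\beta=\min\{T,1/\epsilon\}$. We may assume that $\beta\ge2^{53}$. Let $h$ be a power of two with $8T/\beta\le h\le T/2$, so that $h\ge8$ and $\epsilon T\le h/8$. Let $a\ge0$ be a multiple of $2h$ with $a+2h\le T$. Let $W_{a,h}$ be the number of wires from the rounds $I=(a,a+h]$ to the rounds $I'=(a+h,a+2h]$.

Consider the schedule in which the receiver gets no transmission in $I$, both transmissions in each round of $I'$, and the first transmission in every other round. Here $C_r=T$, since the packets arriving in $I$ can be routed through the second transmissions in $I'$.

Fix $\omega$. All that the receiver gets is determined by:
\begin{itemize}
\item the $ad$ bits received by the relay before $I$;
\item the $W_{a,h}$ bits on the wires from $I$ to $I'$;
\item the $hd$ bits received by the relay in $I'$;
\item the $(T-a-2h)d$ bits delivered after $I'$.
\end{itemize}
These are $(T-h)d+W_{a,h}$ bits, while the file has at least $(T-h/8)d$ bits. If $W_{a,h}<hd/2$, decoding therefore succeeds with probability at most $2^{-3hd/8}\le1/8$. The overall success probability is at least $1/2$. Hence $\Pr_\omega[W_{a,h}\ge hd/2]\ge3/8$, and $E[W_{a,h}]\ge hd/6$.

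A wire is counted for at most one pair $(a,h)$, because $I\cup I'$ must be the smallest dyadic interval of rounds containing both its ends. For each $h$ there are at least $T/(4h)$ values of $a$, and there are at least $\log_2\beta-5$ values of $h$. Thus
\[
2E[\Gamma]+2Td\ge\frac{Td}{24}(\log_2\beta-5),
\]
which is the stated bound.

\end{document}
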